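\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathcal A}}
\def\R{{\mathcal R}}
\def\L{{\mathcal L}}
\def\H{{\mathcal H}}
\def\J{{\mathcal J}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\Sym{{\rm Sym}}

\begin{document}
\title[Undecidability for division algebras and linear preservers]{Undecidability for division algebras and for linear preservers of Green's relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over every ordered field which is not real closed, the rational points of an arbitrary projective variety occur as the left zero divisors, up to scalars, of a finite-dimensional non-associative algebra. It follows that recognising division algebras over $\QQ$ is equivalent to Hilbert's tenth problem over $\QQ$. So is recognising the linear maps on $M_n(\QQ)$ which preserve invertibility, or any one of Green's relations $\H$, $\L$ and $\R$. By the recent Diophantine definition of $\mathbb Z$ in $\QQ$, these problems are undecidable in each sufficiently large even dimension, and in those dimensions no algorithm can even list the division algebras or the preservers. We also determine exactly which sets occur as the set of parameters at which an affine family of maps is a preserver. The results hold over every number field with a real embedding.
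\end{abstract}

\maketitle

\section{Introduction}

Theorems of Frobenius \cite{Fr}, Dieudonn\'e \cite{Di} and Marcus and Purves \cite{MP} established a pattern for linear preserver problems: the linear maps respecting a natural property of matrices usually admit a short explicit description. For example, a linear map on complex square matrices which preserves invertibility has the form $A \mapsto PAQ$ or $A \mapsto PA^TQ$. Over a general field there are also non-bijective invertibility preservers. De Seguins Pazzis \cite{dSP} showed that on $n \times n$ matrices these come from the $n$-dimensional division algebras, not necessarily associative.

\textit{Green's relations} \cite{Green} compare elements of a semigroup by the principal ideals they generate. Their linear preservers were studied over anti-negative semifields by Guterman, Johnson and Kambites \cite{GJK}, and over fields by the same authors with Maksaev \cite{GJKM}. The latter paper describes the bijective preservers and the $\J$-preservers over every field, and all the preservers when each polynomial of degree $n$ has a root. It also proves that the non-zero $\H$-preservers are exactly the invertibility preservers, and gives examples suggesting that preservers over fields such as $\QQ$ may be hard to describe.

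To make the description of $\H$-preservers explicit, one must therefore find the finite-dimensional division algebras over the field, a problem going back to Dickson \cite{Dickson}. Over $\RR$ they exist only in dimensions $1$, $2$, $4$ and $8$ \cite{BM,Kervaire}. Over $\QQ$ the associative ones are classified by class field theory, and can be recognised algorithmically \cite{IR}. Our purpose is to show that without associativity there is no effective classification over $\QQ$, and hence none for the preservers of $\H$, $\L$ or $\R$.

Our main result is a universality theorem (Theorem~\ref{universal} and Corollary~\ref{varieties}). Given a projective variety $Z$ over an ordered field $K$ which is not real closed, we construct a finite-dimensional algebra whose left zero divisors, up to scalars, are exactly the $K$-points of $Z$. It is thus a division algebra if and only if $Z$ has no $K$-point. The construction depends affinely on the coefficients of quadrics defining $Z$. Over a number field with a real embedding, this lets us identify the sets of parameters at which an affine family of maps can preserve $\H$, $\L$ or $\R$: they are precisely the complements of Diophantine sets (Theorem~\ref{families}). Combining this with recent work on Hilbert's tenth problem \cite{BB1,BB2,OpenAI}, we obtain for every large even $n$ two linear maps $T_0, T_1$ on $M_n(\QQ)$ such that no algorithm decides for which integers $a$ the map $T_0+aT_1$ preserves $\H$. In these dimensions the division algebras cannot be recursively enumerated, even up to isotopy (Theorem~\ref{undecidable}).

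The closest earlier work concerns the complexity of rank problems. Buss, Frandsen and Shallit \cite{BFS} and Bl\"aser, Ikenmeyer, Lysikov, Pandey and Schreyer \cite{BILPS} encode polynomial equations as questions about matrices of low rank. Hillar and Lim \cite{HL} treat bilinear systems, and Bei, Chen, Guan, Qiao and Sun \cite{BCGQS} consider whether a given space of matrices contains a non-zero singular matrix. In all these problems the dimension of the space is unconstrained. For a division algebra we need a space of $n\times n$ matrices of dimension exactly $n$, the largest possible for a space whose non-zero elements are invertible. The difficulty is to enlarge a space encoding given equations to this extreme size without creating new singular matrices. We overcome it by working with $2\times 2$ matrices over a large extension field, and making one coordinate of the determinant a sum of squares in the added variables (Lemma~\ref{completion}). This method does not cover odd dimensions, totally imaginary number fields or finite fields.

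Section 2 collects definitions and the results we quote. Section 3 proves the universality theorem and gives some examples. Section 4 applies it to the relations $\H$, $\L$ and $\R$ and their pre-orders.

\section{Preliminaries}

For a field $K$ we write $M_n(K)$ for the $n\times n$ matrices over $K$, and $\Sym_n(K)$ for the symmetric ones. Elements of $K^n$ are columns, and $e_1$ is the first standard basis vector. A quadratic form is \textit{anisotropic} if it vanishes only at $0$.

\begin{definition}
For $A,B\in M_n(K)$ we write:
\begin{itemize}
\item[(i)] $A\leq_\L B$ if $A=XB$ for some $X\in M_n(K)$;
\item[(ii)] $A\leq_\R B$ if $A=BY$ for some $Y\in M_n(K)$;
\item[(iii)] $A\leq_\J B$ if $A=XBY$ for some $X,Y\in M_n(K)$;
\item[(iv)] $A\leq_\H B$ if $A\leq_\L B$ and $A\leq_\R B$.
\end{itemize}
The equivalence relations associated with these pre-orders are $\L$, $\R$, $\J$ and $\H$. A linear map $T$ on $M_n(K)$ \textit{preserves} a relation $\equiv$ if $A\equiv B$ implies $T(A)\equiv T(B)$. It \textit{preserves invertibility} if $T(A)$ is invertible whenever $A$ is.
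\end{definition}

An \textit{algebra} is a non-zero finite-dimensional vector space $\A$ with a bilinear product $*$. We assume neither associativity nor an identity element. An algebra on $K^n$ is specified by its $n^3$ structure constants. We write $\lambda_x$ for the map $y\mapsto x*y$, and call $x\neq 0$ a \textit{left zero divisor} if $\lambda_x$ is singular. A \textit{division algebra} is an algebra with no left zero divisors; equivalently, all left and right multiplications by non-zero elements are bijective. Two products $*$ and $\circ$ on $K^n$ are \textit{isotopic} if $x\circ y=R(Px*Qy)$ for some invertible $P,Q,R$. An isotope of a division algebra is a division algebra.

The following theorem explains the role of division algebras in our problem.

\begin{theorem}[{\cite[Theorem 2]{dSP}, \cite[Theorem 4.3]{GJKM}}]
Let $n\geq 2$ and let $T$ be a non-zero linear map on $M_n(K)$. Then $T$ preserves $\H$ if and only if it preserves invertibility. If it does so and is not bijective, then there are a division algebra on $K^n$ and a non-zero $v\in K^n$ such that either $T(A)=\lambda_{Av}$ for all $A$, or $T(A)=\lambda_{A^Tv}$ for all $A$.
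\end{theorem}

We shall need only the easy direction of this correspondence, in the form below (compare \cite[Section 3.3]{GJKM}). For an algebra $\A$ on $K^n$, define linear maps on $M_n(K)$ by
$$T_\A(A)=\lambda_{Ae_1} \quad\text{and}\quad T'_\A(A)=T_\A(A^T).$$

\begin{lemma}\label{dictionary}
Let $\A$ be an algebra on $K^n$ such that $\lambda_e$ is invertible for some $e\in\A$.
\begin{itemize}
\item[(i)] If $\A$ is a division algebra, then $T_\A$ preserves invertibility, $\H$, $\L$, $\leq_\H$ and $\leq_\L$, and $T'_\A$ preserves $\R$ and $\leq_\R$.
\item[(ii)] Otherwise, neither map preserves invertibility or any of Green's relations or pre-orders.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The matrix $T_\A(B)$ is invertible whenever $Be_1\neq 0$, so $T_\A$ preserves invertibility. Suppose that $A\leq_\L B$. If $Be_1=0$ then $Ae_1=0$, and both images are zero. If not, then $T_\A(B)$ is invertible. In either case $T_\A(A)\leq_\H T_\A(B)$. Since $\leq_\H$ is contained in $\leq_\L$, both pre-orders are preserved, and hence so are $\H$ and $\L$. For $T'_\A$, note that $A\leq_\R B$ gives $A^T\leq_\L B^T$, and so $T'_\A(A)\leq_\H T'_\A(B)$.

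(ii) Let $x$ be a left zero divisor, and choose invertible matrices $A$ and $B$ with first columns $e$ and $x$ respectively. The pair $(A,B)$ belongs to all eight relations. But $T_\A(A)$ is invertible and $T_\A(B)$ is singular, so the pair of images does not belong to $\leq_\J$, which contains the other seven. For $T'_\A$, use $A^T$ and $B^T$.
\end{proof}

A set $D\subseteq K^k$ is \textit{Diophantine} if it is the projection to the first $k$ coordinates of the set of solutions in $K$ of a finite system of polynomial equations over $K$. The projection of a set defined by any Boolean combination of polynomial equations is also Diophantine. Indeed, $f\neq0$ can be replaced by $fy=1$ for a new unknown $y$, and disjunctions can be expressed by products.

\textit{Hilbert's tenth problem over $K$} asks whether a given system of polynomial equations has a solution in $K$. In all decision problems over $K=\RR(t)$, the input coefficients are understood to lie in $\QQ(t)$.

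\begin{theorem}[Denef \cite{Denef}]\label{denef}
Hilbert's tenth problem over $\RR(t)$ is undecidable.
\end{theorem}

Undecidability over $\QQ$ was first obtained in \cite{OpenAI}. We use the following stronger result. It comes from recent preprints, and only Theorem~\ref{undecidable} and the example and remark after it depend on it.

\begin{theorem}[Bhargava and Burungale; \cite{BB1} for $\QQ$, \cite{BB2} in general]\label{bb}
Let $K$ be a number field. Then $\mathbb Z$ is Diophantine in $K$, and the Diophantine subsets of $K^k$ are exactly the recursively enumerable ones.
\end{theorem}

\section{Division algebras}

Throughout this section $L/K$ is a field extension of finite degree $m$. We regard $V=L^2$ as a $K$-vector space of dimension $2m$, and put
$$[x,y]=x_1y_2-x_2y_1\in L \qquad (x,y\in V).$$
Each $K$-linear map $M\colon V\to V$ defines a $K$-algebra $\A(M)$ on $V$, with product
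\begin{equation}\label{product}
x*y=\bigl([x,y],\,[Mx,y]\bigr).
\end{equation}
Over finite fields, division algebras of this shape are the well-studied semifields of dimension two over a nucleus; see \cite{CPT,Knuth,KSZ}. The next lemma is standard in that setting.

\begin{lemma}\label{det}
A non-zero $x\in V$ is a left zero divisor of $\A(M)$ if and only if $[x,Mx]=0$.
\end{lemma}

\begin{proof}
Write $Mx=(x_1',x_2')$. The map $\lambda_x$ is $L$-linear, with matrix
$\left(\begin{smallmatrix}-x_2&x_1\\-x_2'&x_1'\end{smallmatrix}\right)$.
Its determinant is $x_1x_2'-x_2x_1'=[x,Mx]$.
\end{proof}

\subsection{Extending a partial multiplication}

Fix a non-zero $K$-linear functional $\tau\colon L\to K$, and put $\langle x,y\rangle=\tau([x,y])$. This is a non-degenerate alternating $K$-bilinear form on $V$, because $[x,y]$ takes every value in $L$ when $x\neq0$ is fixed and $y$ varies. (Composing with such a functional also underlies the translation dual of a finite semifield \cite{Lunardon}.)

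The equation $[x,Mx]=0$ amounts to $m$ quadratic equations over $K$. We now show that if $M$ is prescribed on a subspace, subject to one condition, then it can be extended so that a single one of these equations excludes every vector outside the subspace.

\begin{lemma}\label{completion}
Let $V=U\oplus W$ as $K$-vector spaces, and let $\varphi$ be an anisotropic quadratic form on $W$. Every $K$-linear map $\mu\colon U\to V$ has a $K$-linear extension $M_\mu\colon V\to V$ such that:
\begin{itemize}
\item[(i)] the map $\mu\mapsto M_\mu$ is affine;
\item[(ii)] if $\langle u,\mu u\rangle=0$ for all $u\in U$, then the left zero divisors of $\A(M_\mu)$ are exactly the non-zero $u\in U$ with $[u,\mu u]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a bilinear form $\beta$ on $W$ with $\beta(w,w)=\varphi(w)$ for all $w$. By non-degeneracy, for each $w\in W$ there is a unique vector $M_\mu w\in V$ satisfying
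\begin{equation}\label{extension}
\langle u+w',\,M_\mu w\rangle=\beta(w',w)-\langle w,\mu u\rangle
\qquad\text{for all } u\in U,\ w'\in W.
\end{equation}
The right-hand side is linear in $w$ and affine in $\mu$, so the same is true of $M_\mu w$. Setting $M_\mu(u+w)=\mu u+M_\mu w$ gives an extension satisfying (i).

Under the hypothesis of (ii), equation \eqref{extension} gives
\begin{align*}
\langle u+w,\,M_\mu(u+w)\rangle
&=\langle u,\mu u\rangle+\langle w,\mu u\rangle+\beta(w,w)-\langle w,\mu u\rangle\\
&=\varphi(w).
\end{align*}
If $u+w$ is a left zero divisor, then the left-hand side vanishes by Lemma~\ref{det}, and so $w=0$. Thus all left zero divisors lie in $U$, where $M_\mu$ agrees with $\mu$. A second application of Lemma~\ref{det} gives (ii).
\end{proof}

\subsection{Prescribing the zero divisors}

It remains to encode a system of quadratic forms by a map $\mu$ satisfying the condition in Lemma~\ref{completion}(ii). We use two familiar devices: replacing quadratic equations by linear equations on matrices of rank one (as in \cite[Section 5]{BILPS}), and Kronecker substitution.

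Let $r,s\geq1$, and suppose that $L=K(\theta)$ has degree
$$m\geq r^4+r^2+s.$$
We take $\tau$ to be the coefficient of $\theta^{m-1}$ with respect to the basis $1,\theta,\dots,\theta^{m-1}$. Index the coordinates of $K^r$ by $0,\dots,r-1$. For $X=(x_{ij})\in\Sym_r(K)$ and a quadratic form $q(z)=\sum_{i\leq j}c_{ij}z_iz_j$, put
$$p_X(\xi,\eta)=\sum_{i,j}x_{ij}\xi^i\eta^j \quad\text{and}\quad \ell_q(X)=\sum_{i\leq j}c_{ij}x_{ij}.$$
Note that $\ell_q(zz^T)=q(z)$. Given an $s$-tuple $\mathbf q=(q_1,\dots,q_s)$ of quadratic forms on $K^r$, let
$$h_{\mathbf q}(X)=\sum_{j=1}^s\ell_{q_j}(X)\,\theta^{j-1},$$
and define $K$-linear maps $\iota,\nu_{\mathbf q}\colon\Sym_r(K)\to V$ by
\begin{align*}
\iota(X)&=\bigl(p_X(\theta,\theta^r),\ p_X(\theta,\theta^{r^3})\bigr),\\
\nu_{\mathbf q}(X)&=\bigl(p_X(\theta^{r^2},\theta^r),\ p_X(\theta^{r^2},\theta^{r^3})+\theta^{r^4}h_{\mathbf q}(X)\bigr).
\end{align*}

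\begin{lemma}\label{encoding}
With this notation:
\begin{itemize}
\item[(i)] $\iota$ is injective;
\item[(ii)] $\langle\iota(X),\nu_{\mathbf q}(X)\rangle=0$ for all $X\in\Sym_r(K)$;
\item[(iii)] for $X\neq0$, we have $[\iota(X),\nu_{\mathbf q}(X)]=0$ if and only if $X=czz^T$, where $c\in K\setminus\{0\}$ and $z\in K^r\setminus\{0\}$ is a common zero of $q_1,\dots,q_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $p_X(\theta,\theta^r)=\sum x_{ij}\theta^{i+rj}$. The exponents are distinct and less than $m$, so this element is non-zero whenever $X\neq0$.

(ii) Multiplying out gives
\begin{equation}\label{expansion}
\begin{split}
[\iota(X),\nu_{\mathbf q}(X)]={}&\sum_{i,j,k,l=0}^{r-1}(x_{ij}x_{kl}-x_{il}x_{kj})\,\theta^{\,i+rj+r^2k+r^3l}\\
&+\theta^{r^4}\,p_X(\theta,\theta^r)\,h_{\mathbf q}(X).
\end{split}
\end{equation}
The exponents in the sum are $0,1,\dots,r^4-1$, each occurring once. When the last term is expanded, its exponents lie between $r^4$ and
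$$r^4+(r^2-1)+(s-1)\leq m-2.$$
So \eqref{expansion} is already an expansion in our basis, and $\theta^{m-1}$ does not occur in it.

(iii) The two ranges of exponents are disjoint. Hence \eqref{expansion} vanishes if and only if all $2\times2$ minors of $X$ vanish and $p_X(\theta,\theta^r)h_{\mathbf q}(X)=0$. For $X\neq0$ the first condition says that $X$ has rank one. Since $X$ is symmetric, this means $X=czz^T$ with $c\neq0$ and $z\neq0$. By the proof of (i), the second condition says that $h_{\mathbf q}(X)=0$, that is, $\ell_{q_j}(X)=cq_j(z)=0$ for every $j$.
\end{proof}

Together, the last two lemmas give our main result.

\begin{theorem}\label{universal}
Let $r,s\geq1$ and $m\geq r^4+r^2+s$. Let $K$ be a field which has an irreducible polynomial of degree $m$ and an anisotropic quadratic form in $2m$ variables. Then there are an injective linear map $\iota\colon\Sym_r(K)\to K^{2m}$ and, for each $s$-tuple $\mathbf q$ of quadratic forms on $K^r$, an algebra $\A_{\mathbf q}$ on $K^{2m}$, such that:
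\begin{itemize}
\item[(i)] the left zero divisors of $\A_{\mathbf q}$ are exactly the vectors $c\,\iota(zz^T)$, where $c\in K\setminus\{0\}$ and $z\in K^r\setminus\{0\}$ is a common zero of $\mathbf q$;
\item[(ii)] the structure constants of $\A_{\mathbf q}$ are affine functions of the coefficients of $\mathbf q$;
\item[(iii)] some left multiplication in $\A_{\mathbf q}$ is invertible.
\end{itemize}
In particular, $\A_{\mathbf q}$ is a division algebra if and only if $\mathbf q$ has no non-trivial common zero over $K$.
\end{theorem}

\begin{proof}
Let $\theta$ be a root of the irreducible polynomial, put $L=K(\theta)$, and identify $V=L^2$ with $K^{2m}$ using the powers of $\theta$. Let $U$ be the image of the map $\iota$ above, and choose a complement $W$. Let $\varphi$ be the restriction to $W$ of an anisotropic form on $K^{2m}$. None of these choices depends on $\mathbf q$.

By Lemma~\ref{encoding}(i) we may define $\mu=\nu_{\mathbf q}\circ\iota^{-1}\colon U\to V$. Put $\A_{\mathbf q}=\A(M_\mu)$. By Lemma~\ref{encoding}(ii), the hypothesis of Lemma~\ref{completion}(ii) holds. That lemma and Lemma~\ref{encoding}(iii) give (i).

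The map $\mu$ is affine in $\mathbf q$, the map $M_\mu$ is affine in $\mu$, and the product \eqref{product} is affine in $M$. This gives (ii). Finally $\dim U=r(r+1)/2<2m$, and by (i) any vector outside $U$ satisfies (iii).
\end{proof}

\begin{corollary}\label{varieties}
Let $K$ be an ordered field which is not real closed, and let $Z$ be a projective variety over $K$. Then there are a $K$-algebra $\A$ and a closed embedding of $Z$ in the projective space of $\A$, defined over $K$, under which the $K$-points of $Z$ are exactly the lines spanned by left zero divisors.
\end{corollary}

\begin{proof}
Suppose that $Z\subseteq\mathbb P^N$ is defined by forms which all have degree $d\geq 1$. The $d$th Veronese embedding maps $\mathbb P^N$ isomorphically onto an intersection of quadrics, and turns these forms into linear forms, which we may replace by their squares. So we may assume that $Z$ is the set of common zeros of $s$ quadratic forms in $r$ variables.

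Since $K$ is ordered, a sum of any number of squares is anisotropic. If the irreducible polynomials over $K$ had bounded degree, then by the primitive element theorem the algebraic closure would be finite over $K$. By the Artin--Schreier theorem, $K$ would then be real closed. Hence Theorem~\ref{universal} applies for some $m$. The map $z\mapsto\iota(zz^T)$ is the second Veronese embedding followed by a linear embedding, and has the required property.
\end{proof}

\subsection{Some examples}

The first example shows the mechanism of Lemma~\ref{completion} in the case $U=\{0\}$.

\begin{example}
Let $K=\QQ$ and $L=\QQ(\theta)$, where $\theta^m=2$. For $\alpha=\sum_{i<m}a_i\theta^i$, let $\tilde\alpha=\sum_{i<m}a_i\theta^{m-1-i}$. Then $\tau(\alpha\tilde\alpha)=\sum a_i^2$. If $M(x_1,x_2)=(-\tilde x_2,\tilde x_1)$, it follows that $\langle x,Mx\rangle$ is the sum of the squares of the $2m$ rational coordinates of $x$. So
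$$(x_1,x_2)*(y_1,y_2)=(x_1y_2-x_2y_1,\ -\tilde x_1y_1-\tilde x_2y_2)$$
defines a rational division algebra of dimension $2m$. It remains one if we add to $M$ any linear map $N$ with $\langle x,Nx\rangle=0$ for all $x$. Such maps form a space of dimension $m(2m-1)$, and this freedom is what leaves room for arbitrary equations.
\end{example}

\begin{example}
Theorem~\ref{universal} is not restricted to ordered fields. Let $K=F(t_1,\dots,t_d)$, where $F$ is any field and $2^d\geq2m$. The polynomial $X^m-t_1$ is irreducible. The diagonal form whose coefficients are the $2^d$ squarefree monomials in $t_1,\dots,t_d$ is anisotropic, because after clearing denominators its non-zero terms have distinct leading monomials. So the theorem applies to $K$.
\end{example}

\begin{example}
The hypothesis on polynomials cannot be dropped. The field $\RR$ has anisotropic forms in any number of variables, and systems of forms with no non-trivial zero, but no division algebra of dimension greater than $8$ \cite{BM,Kervaire}.
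\end{example}

\section{The $\H$, $\L$ and $\R$ relations}

Throughout this section $K$ is either a number field with a real embedding or the field $\RR(t)$. In both cases $K$ can be ordered. It also has irreducible polynomials of every degree, by Eisenstein's criterion: take $X^m-p$ for a prime $p$ unramified in $K$, or $X^m-t$. Thus Theorem~\ref{universal} applies for every $m\geq r^4+r^2+s$.

\subsection{Affine families of preservers}

Theorem~\ref{universal} concerns homogeneous equations, so we must homogenise without introducing solutions at infinity. Over $\QQ$ this can be done with a Pell equation and sums of four squares, an idea due to R.~M.~Robinson (see \cite{Smorynski}). The next two lemmas adapt it to our fields, keeping track of parameters.

\begin{lemma}\label{pell}
There is a non-square $d\in K$ such that for every $g\in K$ the equations
$$u^2-dv^2=1,\qquad v^2=g+w_1^2+w_2^2+w_3^2+w_4^2$$
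have a solution in $K$. We may take $d\in\mathbb Z$ if $K$ is a number field, and $d\in\QQ(t)$ if $K=\RR(t)$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is a number field. It has only finitely many quadratic subfields, so some prime number $d$ is not a square in $K$. Pell's equation $u^2-dv^2=1$ has integer solutions with $v$ arbitrarily large. For large $v$, the element $v^2-g$ is positive in every real embedding of $K$. Every such element is a sum of four squares, by Siegel's theorem \cite{Siegel}.

Now let $K=\RR(t)$, and take the non-square $d=(t^2+2)/(t^2+1)$. On the circle $C=\RR\cup\{\infty\}$ it takes values in $[1,2]$, so its positive square root is real analytic on $C$. Let $E$ be the finite set of poles of $g$ on $C$. The rational functions with no pole on $C$ form a ring which contains $\RR$ and separates the points of $C$. We may therefore choose such a function $h$ for which $\rho=h^2+\frac12$ agrees with $\sqrt d$ on $E$. Put
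$$\delta=\frac{\rho-\sqrt d}{\rho+\sqrt d}.$$
As an element of $K(\sqrt d)$ this has norm $1$. So $\delta^{\pm j}=u_j\pm v_j\sqrt d$ for some $u_j,v_j\in K$ with $u_j^2-dv_j^2=1$, and
\begin{equation}\label{limit}
\delta^{2j}(v_j^2-g)=\frac{(1-\delta^{2j})^2}{4d}-\delta^{2j}g.
\end{equation}
As a function on $C$, the element $\delta$ is analytic, vanishes on $E$, and satisfies $\max|\delta|<1$. Hence $\delta^{2j}g$ extends continuously to $C$ for large $j$, and tends uniformly to $0$. The right-hand side of \eqref{limit} therefore tends uniformly to $1/(4d)\geq 1/8$. For large $j$, it follows that $v_j^2-g$ is positive at all but finitely many real points, and so is a sum of two squares in $\RR(t)$.
\end{proof}

\begin{lemma}\label{homogenise}
Let $D\subseteq K^k$ be Diophantine. Then there is a tuple $\mathbf q_a$ of quadratic forms, whose coefficients are affine functions of $a\in K^k$, which has a non-trivial common zero over $K$ if and only if $a\in D$.
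\end{lemma}

\begin{proof}
By introducing new unknowns for products, we obtain polynomials $g_1,\dots,g_l$ of degree at most $2$ in $x_1,\dots,x_N$, where $N\geq k$, such that $a\in D$ if and only if they have a common zero with $x_i=a_i$ for $1\leq i\leq k$. Take $d$ as in Lemma~\ref{pell}. Let $\mathbf q_a$ consist of the following forms in $x_0,\dots,x_N,u,v,w_1,\dots,w_4$:
\begin{gather*}
x_0(x_i-a_ix_0)\quad(1\leq i\leq k),\\
x_0^2\,g_j(x_1/x_0,\dots,x_N/x_0)\quad(1\leq j\leq l),\\
u^2-dv^2-x_0^2,\qquad v^2-\sum_{i=1}^Nx_i^2-\sum_{i=1}^4w_i^2.
\end{gather*}
If $a\in D$, take $x_0=1$ and a corresponding zero of the $g_j$. Lemma~\ref{pell}, applied to $g=x_1^2+\dots+x_N^2$, supplies the remaining coordinates of a common zero.

Conversely, consider any common zero. If $x_0=0$, then $u=v=0$ because $d$ is not a square. Since $K$ can be ordered, the last form then forces all other coordinates to vanish. So a non-trivial common zero can be scaled to have $x_0=1$, and it then shows that $a\in D$.
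\end{proof}

An \textit{affine family of maps} on $M_n(K)$ is a family
$$T_a=T_0+a_1T_1+\dots+a_kT_k\qquad(a\in K^k),$$
where $T_0,\dots,T_k$ are fixed linear maps on $M_n(K)$. An \textit{affine family of algebras} on $K^n$ is a family $\A_a$ whose structure constants are affine functions of $a$.

\begin{theorem}\label{families}
Let $K$ be a number field with a real embedding, or $\RR(t)$. Let $S\subseteq K^k$, and let $\equiv$ be any one of $\H$, $\L$, $\R$, $\leq_\H$, $\leq_\L$ and $\leq_\R$. The following are equivalent:
\begin{itemize}
\item[(i)] $K^k\setminus S$ is Diophantine;
\item[(ii)] $S=\{a:\A_a\text{ is a division algebra}\}$ for an affine family of algebras on some $K^n$;
\item[(iii)] $S=\{a:T_a\text{ preserves invertibility}\}$ for an affine family of maps on some $M_n(K)$;
\item[(iv)] $S=\{a:T_a\text{ preserves}\equiv\}$ for an affine family of maps on some $M_n(K)$.
\end{itemize}
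When these conditions hold, $n$ may be taken to be any sufficiently large even number.
\end{theorem}

\begin{proof}
Assume (i). Apply Lemma~\ref{homogenise} to $D=K^k\setminus S$, obtaining $s$ forms $\mathbf q_a$ in $r$ variables. For any $m\geq r^4+r^2+s$, Theorem~\ref{universal} gives an affine family $\A_a=\A_{\mathbf q_a}$ on $K^{2m}$, in which $\A_a$ is a division algebra exactly when $a\in S$. This proves (ii). The maps $T_{\A_a}$ and $T'_{\A_a}$ form affine families, and Lemma~\ref{dictionary} applies to them by Theorem~\ref{universal}(iii). This proves (iii) and (iv), and also the final assertion.

For the converses, note that $A\leq_\L B$ if and only if appending the rows of $A$ to $B$ does not increase the rank. The dual statement holds for $\leq_\R$. Thus $\equiv$ is defined by a Boolean combination of polynomial equations in the matrix entries. If (iv) holds, then $K^k\setminus S$ is the projection of
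$$\{(a,A,B): A\equiv B\text{ and }T_a(A)\not\equiv T_a(B)\},$$
and so is Diophantine. For (iii), use instead the conditions $\det A\neq0$ and $\det T_a(A)=0$. For (ii), use the conditions $x\neq0$ and $\det\lambda_x=0$ in $\A_a$.
\end{proof}

\subsection{Undecidability}

In the next statement the dimension is part of the input, and $\equiv$ is as in Theorem~\ref{families}.

\begin{corollary}\label{equivalent}
Let $K$ be a number field with a real embedding, or $\RR(t)$. Each of the following problems is Turing equivalent to Hilbert's tenth problem over $K$:
\begin{itemize}
\item[(i)] deciding whether an algebra is a division algebra;
\item[(ii)] deciding whether a linear map on $M_n(K)$ preserves invertibility;
\item[(iii)] deciding whether a linear map on $M_n(K)$ preserves $\equiv$.
\end{itemize}
In particular, all three are undecidable over $\RR(t)$.
\end{corollary}

\begin{proof}
The second half of the proof of Theorem~\ref{families}, with $k=0$, reduces each problem to Hilbert's tenth problem. The first half gives the opposite reductions, provided it is effective. To see that it is, use the irreducible polynomials given at the start of this section, take the anisotropic form to be a sum of squares, and let $W$ be spanned by standard basis vectors. Then $M_\mu$ is found from \eqref{extension} by linear algebra over the field containing the input coefficients. The last assertion follows from Theorem~\ref{denef}.
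\end{proof}

Over number fields, Theorem~\ref{bb} allows us to fix the dimension.

\begin{theorem}\label{undecidable}
Let $K$ be $\QQ$ or any other number field with a real embedding, and let $\equiv$ be any one of $\H$, $\L$, $\R$, $\leq_\H$, $\leq_\L$ and $\leq_\R$. For every sufficiently large even $n$ the following hold.
\begin{itemize}
\item[(i)] There are linear maps $T_0,T_1$ on $M_n(K)$ such that no algorithm decides, given $a\in\mathbb Z$, whether $T_0+aT_1$ preserves $\equiv$. The set of all linear $\equiv$-preservers on $M_n(K)$ is not recursively enumerable. The same statements hold for invertibility preservers.
\item[(ii)] No algorithm decides whether an $n$-dimensional $K$-algebra is a division algebra, even if the algebra is assumed to have an identity element.
\item[(iii)] No recursively enumerable set of division algebras on $K^n$ meets every isotopy class of such division algebras.
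\end{itemize}
\end{theorem}

\begin{proof}
Choose a recursively enumerable set $D\subseteq\mathbb Z$ which is not recursive. Then $\mathbb Z\setminus D$ is not recursively enumerable. By Theorem~\ref{bb}, $D$ is Diophantine in $K$. So for every large even $n$, Theorem~\ref{families} provides one-parameter affine families $\A_a$ and $T_0+aT_1$ for the set $S=K\setminus D$.

(i) The first statement holds because $D$ is not recursive. Given an enumeration of all the preservers, we could enumerate $\mathbb Z\setminus D$ by searching it for the maps $T_0+aT_1$ with $a\in\mathbb Z$, which is impossible.

(ii) No algorithm decides for which $a\in\mathbb Z$ the algebra $\A_a$ is a division algebra. To obtain an identity element we use Kaplansky's standard trick. Let $\lambda$ and $\rho$ be left and right multiplication by $e_1$ in $\A_a$. If either is singular, then $\A_a$ is not a division algebra. Otherwise $x\circ y=\rho^{-1}(x)*\lambda^{-1}(y)$ is a computable isotope with identity element $e_1*e_1$. An algorithm for algebras with identity would thus decide membership of $D$.

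(iii) Given such a set, we could enumerate all division algebras on $K^n$ by applying all triples of invertible matrices to its members. Searching for the algebras $\A_a$ would again enumerate $\mathbb Z\setminus D$.
\end{proof}

\begin{example}
By Theorems~\ref{bb} and \ref{families}, the sets of parameters at which an affine family over $\QQ$ fails to preserve $\H$ are exactly the recursively enumerable sets. For instance, there are linear maps $T_0,T_1$ on some $M_n(\QQ)$ such that, for $a\in\QQ$, the map $T_0+aT_1$ preserves $\H$ if and only if $a$ is not a prime number.
\end{example}

\begin{remark}
A construction of division algebras typically consists of a formula together with a condition which can be verified when it holds, such as the irreducibility of a polynomial or the insolubility of an equation over some completion. Theorem~\ref{undecidable}(iii) shows that no finite or effectively listed collection of such constructions exhausts the rational division algebras of a given large even dimension. The same applies to the preservers of $\H$, $\L$ and $\R$. In contrast, the non-zero $\J$-preservers over any field are just the maps $A\mapsto PAQ$ and $A\mapsto PA^TQ$ with $P$ and $Q$ invertible \cite[Section 5]{GJKM}. So $\J$ is the only one of the four relations whose linear preservers over $\QQ$ can be effectively listed in all dimensions.
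\end{remark}

\end{document}
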